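\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_0^1}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\tm}{T_{\max}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Optimal bounds for solutions to the fully parabolic quasilinear one-dimensional Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how large solutions of the one-dimensional fully parabolic Keller-Segel system with the critical diffusion $1/(1+u)$ can be. Over all data of mass $M\ge1$ whose signal has slope at most $M$, the supremum of the density at time $t>0$ is comparable to $e^{M^2/2}\bigl(1+\frac1{M^2t}\bigr)$, with absolute constants. For $t\ge1$ it equals $e^{M^2/2}(1+O(1/M))$. For an arbitrary non-integrable diffusion we prove an explicit bound which involves only the $L^1$ norms of the data, and a large-time bound with the sharp leading constant.
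\end{abstract}

\section{Introduction}

This paper concerns the size of solutions to the fully parabolic quasilinear Keller-Segel system on an interval. Scaling singles out the diffusion $a(u)=(1+u)^{-1}$. Solutions are global for stronger power-type diffusions \cite{BCMR}, and for weaker ones they may blow up if the mass is large \cite{CL1}. In contrast with higher dimensions, the borderline case has no critical mass. Cie\'slak and Lauren\c{c}ot discovered this for the J\"ager-Luckhaus simplification \cite{CL2,CL3}. Cie\'slak and Fujie then proved global existence for the parabolic-elliptic and the fully parabolic systems \cite{CF2,CF1}.

The result closest to ours is that of Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS}: if $sa(s)$ is bounded and $a\notin L^1(1,\infty)$, then each solution of the fully parabolic system is bounded. Later work has turned to nonlinear sensitivities, see \cite{CFH}. In particular, Cao and Fuest \cite{CaoF} obtained boundedness in the fully parabolic case for the diffusion $(1+u)^{m-1}$ and the sensitivity $u(1+u)^m$ with $m\le-1$. These theorems are qualitative. The bound in \cite{BCFS} depends on a weighted $H^1$ norm of the particular solution at a positive time. It does not tell whether solutions of a given mass obey a common bound, nor how such a bound would grow with the mass.

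We answer both questions. The bounds below depend on the initial density only through its mass. For the critical diffusion they are optimal with respect to mass and time simultaneously.

The problem under consideration is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\dt u=\dx\left(a(u)\dx u-u\dx v\right)&\mbox{in }(0,\infty)\times(0,1),\\
\dt v=\dx^2v-v+u&\mbox{in }(0,\infty)\times(0,1),\\
\dx u=\dx v=0&\mbox{on }(0,\infty)\times\{0,1\},\\
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&\mbox{in }(0,1).
\end{array}\right.
\end{equation}
The data $u_0,v_0\in W^{1,\infty}(0,1)$ are always nonnegative, with $u_0\not\equiv0$. We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$ and put
\[
M:=\io u_0\,dx,\qquad \nu:=\|\dx v_0\|_\infty,\qquad P(r):=\int_0^ra(s)\,ds.
\]
The following conditions on $a:[0,\infty)\to(0,\infty)$ will appear:
\begin{enumerate}
\item[(A0)] $a\in C[0,\infty)\cap C^2(0,\infty)$,
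\item[(A1)] $(1+s)a(s)\le\alpha$ for some $\alpha>0$ and all $s\ge0$,
\item[(A2)] $a\notin L^1(1,\infty)$, that is, $P(r)\to\infty$ as $r\to\infty$.
\end{enumerate}

\begin{rem}
Under (A0), condition (A1) means that $sa(s)$ is bounded. Hence (A0)--(A2) are exactly the hypotheses of \cite{BCFS}. For $a(s)=1/(1+s)$ we have $\alpha=1$ and $P(r)=\log(1+r)$.
\end{rem}

The first theorem does not need (A1).

\begin{theo}\label{ThA}
Assume (A0) and (A2). The solution of \eqref{eq} is global and bounded. There is an absolute constant $C$, independent of $a$, such that for all $t>0$
\begin{equation}\label{univ}
\frac1M\|P(u(t))-P(M)\|_\infty+\|\dx v(t)\|_\infty\le C\left(M\log(2+M)+\frac{1+\|v_0\|_1}{t}\right).
\end{equation}
Moreover,
\begin{equation}\label{ult}
\limsup_{t\to\infty}P(\|u(t)\|_\infty)\le\max_{0\le r\le M}\Bigl\{P(r)+\frac M2(M-r)\Bigr\}.
\end{equation}
\end{theo}

For instance, if $a(s)=1/(1+s)$ and $M\ge2$, then \eqref{ult} reads $\limsup_{t\to\infty}\|u(t)\|_\infty\le e^{M^2/2}-1$. Our main result gives this precision at every positive time, for all the diffusions treated in \cite{BCFS}.

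\begin{theo}\label{ThB}
Assume (A0)--(A2) and $M\ge1$. There is $C=C(\alpha)$ such that for all $t>0$
\begin{equation}\label{sharp}
P(\|u(t)\|_\infty)\le\frac{M^2}2+\alpha\log\left(1+\frac C{M^2}\Bigl(M+\frac1t+\frac{\nu e^{-t}}{\sqrt t}\Bigr)\right).
\end{equation}
\end{theo}

In particular, $P(\|u(t)\|_\infty)\le M^2/2+C/M$ as soon as $t\ge\log(e+\nu)$. The next theorem provides matching lower bounds and shows that (A2) cannot be dropped.

\begin{theo}\label{ThC}
Assume (A0).
\begin{enumerate}
\item[(i)] Suppose that (A2) holds and $a(s)=o(s)$ as $s\to\infty$. For all large $M$ there is a stationary solution $(u_M,v_M)$ of mass $M$ with $\|\dx v_M\|_\infty\le M$ and $P(\|u_M\|_\infty)=(1+o(1))M^2/2$ as $M\to\infty$. If (A1) holds, then $P(\|u_M\|_\infty)\ge M^2/2-C(\alpha)/M$.
\item[(ii)] Let $a(s)=1/(1+s)$. There is an absolute constant $c>0$ such that for any $M\ge1$ and $0<t\le c/M^2$ some solution of mass $M$ with $\nu\le M$ satisfies $\|u(t)\|_\infty\ge c\,e^{M^2/2}/(M^2t)$.
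\item[(iii)] If (A2) fails, then for every $M>0$ some solution of mass $M$ blows up in finite time.
\end{enumerate}
\end{theo}

\begin{cor}\label{Cor}
Let $a(s)=1/(1+s)$, and let ${\cal B}(M,t)$ be the supremum of $\|u(t)\|_\infty$ over all data of mass $M$ with $\nu\le M$. There are absolute constants $c,C>0$ such that for every $M\ge1$
\begin{gather*}
c\,e^{M^2/2}\Bigl(1+\frac1{M^2t}\Bigr)\le{\cal B}(M,t)\le C\,e^{M^2/2}\Bigl(1+\frac1{M^2t}\Bigr)\quad\mbox{for all }t>0,\\
\bigl|e^{-M^2/2}{\cal B}(M,t)-1\bigr|\le\frac CM\quad\mbox{for all }t\ge1.
\end{gather*}
\end{cor}

\begin{rem}
The class $\nu\le M$ contains all data with constant $v_0$ and all stationary solutions. We make no claim of optimality for the dependence on $v_0$. We also do not know whether the logarithm in \eqref{univ} is needed for general $a$.
\end{rem}

The paper is arranged as follows. Section 2 lists the known facts we rely on. In Section 3 we bound the mass of each interval by a function of its length. We use the two-point maximum principle, which goes back to Kruzhkov (see Andrews and Clutterbuck \cite{AC}), applied to the primitive $U$ of $u$. Comparison of mass distributions is a familiar tool for parabolic-elliptic chemotaxis \cite{JL,DN,KY}, but in the fully parabolic case $U$ does not solve a closed equation. We get around this by working with $g=\dx v+U$, whose equation contains no derivative of $u$ other than $\dx P(u)$. This gives Theorem \ref{ThA}. In Section 4 a maximum principle shows that $g$ is almost nondecreasing at the endpoints, where the highest aggregates form, and this leads to Theorem \ref{ThB}. Section 5 contains the lower bounds, and Section 6 treats the parabolic-elliptic system.

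\section{Preliminaries}

Condition (A0) is assumed from now on. In Sections 2 and 3, $C$ denotes absolute constants. We start from local solvability, see \cite[Section 2]{CF1} and \cite{CL1}.

\begin{theo}\label{loc}
Problem \eqref{eq} has a unique maximal classical solution, continuous on $[0,\tm)\times[0,1]$ and of class $C^{1,2}$ on $(0,\tm)\times[0,1]$. It is positive for $t>0$, and $\io u(t)\,dx=M$. If $\tm<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}$ is unbounded on $(0,\tm)$.
\end{theo}

Whenever convenient, we extend $u$ and $v$ to even $2$-periodic functions of $x\in\mathbb R$. By the boundary conditions, the extensions are classical solutions on the line.

Define $\beta(r):=\int_1^ra(s)s^{-1}ds$ and $b(r):=\int_1^r\beta(s)\,ds\ge0$. The classical Lyapunov functional $L=\io(b(u)-uv)\,dx+\frac12\|v\|_{H^1}^2$ satisfies (see \cite{CL1,CF1})
\begin{equation}\label{lyap}
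-\frac{d}{dt}L={\cal D}:=\io|\dt v|^2\,dx+\io\frac{|\dx P(u)-u\dx v|^2}{u}\,dx.
\end{equation}
It is bounded from below, because $\io uv\,dx\le CM\|v\|_{H^1}$. We need it only for \eqref{ult}.

Let $S_D$ and $S_N$ be the Dirichlet and Neumann heat semigroups on $(0,1)$. We have $\dx S_N(t)\phi=S_D(t)\phi'$ for $\phi\in W^{1,\infty}(0,1)$. For $j\in\{0,1\}$ and $1\le p\le\infty$,
\begin{equation}\label{heat}
\|\dx^jS_D(t)\phi\|_\infty+\sqrt t\,\|\dx^{j+1}S_N(t)\phi\|_\infty\le Ct^{-\frac j2-\frac1{2p}}e^{-2t}\|\phi\|_p.
\end{equation}
These standard bounds follow from the reflected Gaussian kernel for $t\le1$ and from Fourier series for $t\ge1$. Together with
\begin{equation}\label{duh}
v(t)=e^{-t}S_N(t)v_0+\int_0^te^{\tau-t}S_N(t-\tau)u(\tau)\,d\tau,
\end{equation}
they show that $v$ is bounded in $W^{1,\infty}$ as long as $u$ is bounded, and that $\limsup_{t\to0}\|\dx v(t)\|_\infty\le\nu$.

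Let $[\,\cdot\,]$ be the H\"older seminorm of exponent $1/2$ on $[0,1]$. Given $t_0<t$, we set $\delta:=t-t_0$ and
\[
I_N\phi:=\int_{t_0}^t\dx S_N(t-\tau)\phi(\tau)\,d\tau,\qquad I_D\phi:=\int_{t_0}^tS_D(t-\tau)\phi(\tau)\,d\tau.
\]
Both functions vanish at $x=0$ and $x=1$.

\begin{lem}\label{Lpot}
With suprema taken over $(t_0,t)$, we have
\begin{align*}
\|I_N\phi\|_\infty&\le C\sqrt\delta\,\sup\|\phi\|_\infty,&[I_N\phi]&\le C\sup\|\phi\|_2,\\
\|I_D\phi\|_\infty&\le C\sqrt\delta\,\sup\|\phi\|_1,&[I_D\phi]&\le C\delta^{1/4}\sup\|\phi\|_1.
\end{align*}
\end{lem}

\begin{proof}
The bounds on the left follow by integrating \eqref{heat}. For those on the right, take two points at distance $d$. Then apply \eqref{heat} together with $\int_0^\infty\min\{\sigma^{-3/4},d\,\sigma^{-5/4}\}\,d\sigma=8\sqrt d$ and $\min\{\sigma^{-1/2},d\,\sigma^{-1}\}\le\sqrt d\,\sigma^{-3/4}$, respectively.
\end{proof}

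\section{Main estimates}

Throughout the paper we use
\[
U(t,x):=\int_0^xu(t,y)\,dy,\qquad z:=\dx v,\qquad g:=z+U.
\]
For $t>0$, parabolic regularity shows that $z$ is a classical solution of $\dt z=\dx^2z-z+\dx u$. Since
\begin{equation}\label{eqU}
\dt U=\dx P(u)-uz=\dx P(u)+u(U-g),
\end{equation}
we obtain
\begin{equation}\label{eqg}
\dt g=\dx^2g+\dx P(u)-(1+u)z,\qquad g(t,0)=0,\quad g(t,1)=M.
\end{equation}

\begin{lem}\label{Lrep}
Let $0<t_0<t<\tm$ and $\delta=t-t_0$. On $[0,1]$ we have
\begin{equation}\label{rep}
g(t)=Q+R+I_N\bigl(P(u)\bigr)-I_D\bigl((1+u)z\bigr),
\end{equation}
where $Q$ is nondecreasing, $0\le Q\le M$, and
\[
\|R\|_\infty\le\frac{C\|v_0\|_1}t+CM\log\Bigl(2+\frac1\delta\Bigr),\qquad
\|\dx R\|_\infty\le\frac{C\nu e^{-2t}}{\sqrt t}+\frac{CM}{\sqrt\delta}.
\]
\end{lem}

\begin{proof}
Duhamel's formula for \eqref{eqg} gives \eqref{rep} with $Q(x)=\int_0^xS_N(\delta)u(t_0)\,dy$ and $R=S_D(\delta)z(t_0)$. By \eqref{duh},
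\[
R=e^{-t_0}\dx S_N(t)v_0+\int_0^{t_0}e^{\tau-t_0}\dx S_N(t-\tau)u(\tau)\,d\tau.
\]
In the integral $t-\tau\ge\delta$ and $\|u(\tau)\|_1=M$, so both bounds follow from \eqref{heat}.
\end{proof}

Next we construct the profiles with which the mass distribution will be compared.

\begin{prop}\label{Pprof}
Assume (A2). Let $\theta\in\{0,1\}$ and $0\le f\in C[0,1]$. There is a concave $k\in C^2[0,1]$ with $k'>0$ such that
\begin{equation}\label{prof}
-\bigl(\beta(k')\bigr)'=\theta k+f,\qquad k(0)=0,\quad k(1)=M.
\end{equation}
It is unique if $\theta=0$. For $0\le s\le1$ it satisfies
\begin{equation}\label{height}
P(k'(0))-P(k'(s))=\frac\theta2k(s)^2+\int_0^sk'f\,d\sigma.
\end{equation}
\end{prop}

\begin{proof}
As $a(0)>0$, the function $\beta$ is an increasing diffeomorphism of $(0,\infty)$ onto $(-\infty,\beta(\infty))$. For $K>0$ consider
\[
k'=\beta^{-1}(q),\qquad q'=-\theta k-f,\qquad k(0)=0,\quad q(0)=\beta(K).
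\]
Here $q$ is nonincreasing and $0<k'\le K$. So the solution exists on $[0,1]$ and depends continuously on $K$, and $k$ is concave. Multiplying the equation by $k'$ gives \eqref{height}.

For $K=M$ we have $k(1)\le M$. On the other hand, $k(1)\le M$ implies $k'(1)\le M$, and hence $P(K)\le P(M)+M^2/2+M\|f\|_\infty$. By (A2) this fails for large $K$. Thus $k(1)=M$ for some $K$. If $\theta=0$, then $k(1)$ is strictly increasing in $K$, which gives uniqueness.
\end{proof}

The following comparison lemma requires no information on $u(t_1)$ beyond its mass. It is stated for the periodic extension.

\begin{lem}\label{Ltwo}
Let $k$ be as in Proposition \ref{Pprof} and let $0<t_1<t_2<\tm$. Let $F\in C[0,1]$ be nondecreasing and positive on $(0,1]$, with $\io ds/F(s)<t_2-t_1$. Suppose that
\begin{equation}\label{hyp}
\tfrac12\bigl(z(t,x)-z(t,y)\bigr)\le\theta k(s)+f(s)-F(s)
\end{equation}
whenever $t_1<t<t_2$, $0<y-x<2s\le2$ and $\int_x^yu(t)=2k(s)$. Then
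\[
k'(1)\le u(t_2,\cdot)\le k'(0).
\]
\end{lem}

\begin{proof}
Put $\kappa:=(t_2-t_1)^{-1}\io ds/F<1$ and define $\eta(t)$ by $\int_0^{\eta(t)}ds/F=\kappa(t_2-t)$. Then $\eta(t_1)=1$, $\eta(t_2)=0$ and $\eta'=-\kappa F(\eta)$ on $[t_1,t_2)$. For $t\in[t_1,t_2)$, $\xi\in\mathbb R/2\mathbb Z$ and $0\le r\le1-\eta(t)$ let
\[
Z(t,\xi,r):=\frac12\int_{\xi-r}^{\xi+r}u(t,x)\,dx-k(r+\eta(t)).
\]
We have $Z<0$ for $r=0$, and in particular for $t=t_1$. Also $Z<0$ for $r=1-\eta(t)$, because $u$ is positive and has mass $2M$ on a period.

Suppose that $Z$ is not negative everywhere. By compactness there is a first time $t\in(t_1,t_2)$ at which its maximum is zero, and this maximum is attained with $0<r<1-\eta(t)$. At that point $\dt Z\ge0$, $\partial_\xi Z=\partial_rZ=0$ and $\partial_r^2Z\le0$. Writing $x=\xi-r$, $y=\xi+r$ and $s=r+\eta(t)$, we get
\[
u(t,x)=u(t,y)=k'(s),\qquad\tfrac12\bigl(\dx u(t,y)-\dx u(t,x)\bigr)\le k''(s).
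\]
Since $a(k')k''=-k'(\theta k+f)$, equation \eqref{eqU} and \eqref{hyp} yield
\begin{align*}
\dt Z&\le a(k'(s))k''(s)+\tfrac12k'(s)\bigl(z(t,x)-z(t,y)\bigr)+\kappa k'(s)F(\eta(t))\\
&\le(\kappa-1)k'(s)F(s)<0,
\end{align*}
a contradiction.

Letting $t\to t_2$, we find $\frac12\int_{\xi-r}^{\xi+r}u(t_2)\le k(r)$ for all $\xi$ and all $r\in[0,1]$, with equality at $r=0$ and $r=1$. Comparing the derivatives at these two values gives $u(t_2,\xi)\le k'(0)$ and $u(t_2,\xi+1)\ge k'(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $0<t<\tm$. Apply Lemma \ref{Ltwo} on $[t/2,t]$ with $\theta=0$ and the constant functions $F=3/t$ and $f=F+\sup_{[t/2,t]}\|z\|_\infty$. By \eqref{height}, and because $u(t)$ takes the value $M$,
\begin{equation}\label{oscP}
\|P(u(t))-P(M)\|_\infty\le M\Bigl(\sup_{[t/2,t]}\|z\|_\infty+\frac3t\Bigr).
\end{equation}

Set $\rho(t):=M\log(2+M)+(1+\|v_0\|_1)/t$. Fix $T<\tm$ and let
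\[
\Theta:=\sup_{0<t\le T}\frac{\|z(t)\|_\infty}{\rho(t)}<\infty.
\]
For $t\le T$ we have $\|z\|_\infty\le4\Theta\rho(t)$ on $[t/4,t]$. So \eqref{oscP} gives $\|P(u)-P(M)\|_\infty\le M(4\Theta+6)\rho(t)$ on $[t/2,t]$. Note that $I_N$ annihilates constants and that $|Q-U|\le M$. Lemmas \ref{Lpot} and \ref{Lrep} therefore give, for $0<\delta\le t/2$,
\[
\|z(t)\|_\infty\le C\rho(t)+CM\log\Bigl(2+\frac1\delta\Bigr)+C_1\sqrt\delta\,(1+M)(\Theta+1)\rho(t),
\]
with $C_1$ absolute. Choose $\delta=\min\{t/2,(2C_1(1+M))^{-2}\}$. Since $\log(2+2/t)\le\log(2+M)+2/(Mt)$, the middle term is at most $C\rho(t)$. Hence $\Theta\le C+\Theta/2$. Together with \eqref{oscP}, this proves \eqref{univ} on $(0,\tm)$. By (A2), $u$ is bounded. Thus $v$ is bounded in $W^{1,\infty}$ and $\tm=\infty$.

We turn to \eqref{ult}. The first equation of \eqref{eq} is now a uniformly parabolic equation in divergence form with bounded coefficients. By the interior H\"older estimate for its bounded solutions \cite[Chapter III, Theorem 10.1]{LSU}, applied to the extension, $u$ is uniformly H\"older continuous on $[1,\infty)\times[0,1]$. Take $t_n\to\infty$ along which $\|u(t_n)\|_\infty$ tends to its upper limit. By \eqref{lyap}, ${\cal D}\in L^1(1,\infty)$, so after shifting $t_n$ by $o(1)$ we may assume that ${\cal D}(t_n)\to0$.

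Along a subsequence $u(t_n)\to\bar u$ uniformly. Then $v(t_n)\to\bar v:=G\bar u$ in $H^2(0,1)$, where $G$ is the inverse of $1-\dx^2$ with Neumann conditions. Since $\|\dx P(u)-uz\|_1^2\le M{\cal D}$, we get $P(\bar u)'=\bar u\bar v'$.

Put $r=\min\bar u$, $w=\bar u-r\ge0$ and $W(x)=\int_0^xw$. The kernel of $G$ satisfies
\begin{equation}\label{green}
\frac1{\sinh1}\le\frac{\cosh(\min\{x,y\})\cosh(1-\max\{x,y\})}{\sinh1}\le\frac{\cosh1}{\sinh1}.
\end{equation}
Hence $\bar v-r=Gw\ge0$ and $\osc\bar v\le(M-r)\tanh\frac12\le\frac12(M-r)$. Also $\bar v''\ge-w$, so that $-\bar v'\le W$. After a reflection we may assume that a maximum point $x$ and a minimum point $y$ of $\bar u$ satisfy $x\le y$. Then
\[
P(\|\bar u\|_\infty)-P(r)=\int_x^y(w+r)(-\bar v')\le\frac{(M-r)^2}2+\frac{r(M-r)}2=\frac M2(M-r),
\]
which proves \eqref{ult}.
\end{proof}

\section{Improved bound}

In this section constants depend only on $\alpha$, unless indicated otherwise. Condition (A1) will be used through
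\begin{equation}\label{A1}
P(r)\le\alpha\log(1+r)\le\alpha\sqrt r,\qquad\beta(r')-\beta(r)\le\alpha\log\Bigl(1+\frac1r\Bigr)\quad(0<r\le r').
\end{equation}
We first show that $g$ can decrease only slightly across an endpoint.

\begin{lem}\label{Lwall}
Suppose that $P(r)\le\alpha\sqrt r$ for all $r\ge0$. There is $C$ such that, with
\[
\omega(t,x):=C\Bigl(\sqrt{Mx}+\nu e^{-3t}\min\Bigl\{1,\frac x{\sqrt t}\Bigr\}\Bigr),
\]
the following holds for $0<t<\tm$. We have $\|z(t)\|_\infty\le M+\omega(t,1)$, and every interval $[x,y]$ of length at most $2$ which contains an integer satisfies
\begin{equation}\label{cross}
g(t,x)-g(t,y)\le3\omega(t,y-x).
\end{equation}
\end{lem}

\begin{proof}
Fix $t_0\in(0,\tm)$. For $t\ge t_0$ put $h:=I_N(P(u))$ and $\zeta:=e^{t_0-t}S_D(t-t_0)|z(t_0)|$. Then $\dt h=\dx^2h+\dx P(u)$. As $\|P(u)\|_2\le\alpha\sqrt M$, Lemma \ref{Lpot} gives $|h|\le H\sqrt x$ with $H=C\sqrt M$. By \eqref{eqg}, the function $w:=g-h+H\sqrt x+\zeta$ satisfies
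\[
\dt w-\dx^2w+(1+u)w=(1+u)\bigl(U-h+H\sqrt x\bigr)+\tfrac14Hx^{-3/2}+u\zeta\ge0
\]
for $0<x<1$. It is nonnegative for $t=t_0$ and for $x\in\{0,1\}$. The maximum principle gives $w\ge0$, so $g\ge-2H\sqrt x-\zeta$.

We estimate $\zeta$ and $\dx\zeta$ by \eqref{heat} with $p=\infty$ and let $t_0\to0$. This proves the first of the inequalities
\[
g(t,x)\ge-\omega(t,x),\qquad M-g(t,1-x)\ge-\omega(t,x)\qquad(0\le x\le1).
\]
The second is the first one for the reflected solution. The bound on $z=g-U$ follows.

For the extension, these inequalities say that
\[
g(t,j+x)-g(t,j)=g(t,j)-g(t,j-x)\ge-\omega(t,x)\qquad(j\in\mathbb Z,\ 0\le x\le1).
\]
Cutting $[x,y]$ at the integers into at most three pieces gives \eqref{cross}.
\end{proof}

The next proposition describes how strongly the profiles concentrate at the origin.

\begin{prop}\label{Ptail}
Let $\gamma,p>0$. Let $k\in C^1[0,1]$ satisfy $k(0)=0$, $k(1)=M\ge1$ and
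\begin{equation}\label{tail}
0<k'(s)\le\bigl(e^{\gamma sk(s)}-1\bigr)^{-1}\qquad(0<s\le1).
\end{equation}
Then for $0<s\le\ell\le1$
\begin{equation}\label{tail1}
k(\ell)^2-k(s)^2\le\frac2\gamma\log\frac\ell s,\qquad k(\ell)\int_0^\ell\sigma^pk'(\sigma)\,d\sigma\le\frac{2\ell^p}{\gamma p},
\end{equation}
and
\begin{equation}\label{tail2}
\io s^pk'(s)\,ds\le C(\gamma,p)M^{-1-p}.
\end{equation}
\end{prop}

\begin{proof}
From \eqref{tail} we get $(k^2)'\le2/(\gamma s)$, which is the first inequality. The second follows from
\[
k(\ell)\int_0^\ell s^pk'\,ds=p\int_0^\ell s^{p-1}k(\ell)\bigl(k(\ell)-k(s)\bigr)\,ds\le\frac{2p}\gamma\int_0^\ell s^{p-1}\log\frac\ell s\,ds.
\]
The integral in \eqref{tail2} is at most $M$, so we may assume that $M$ is large in terms of $\gamma$. Then $k(1/M)^2\ge M^2-\frac2\gamma\log M\ge M^2/4$. On $(0,1/M)$ we use \eqref{tail1} with $\ell=1/M$. On $(1/M,1)$ we use $k'(s)\le(e^{\gamma Ms/2}-1)^{-1}$.
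\end{proof}

For $\lambda\ge M\ge1$ define
\[
\ell:=\min\Bigl\{\frac1M,\frac M\lambda\Bigr\},\qquad\psi(s):=\lambda\sqrt{\ell s}\,\Bigl(1+\frac s\ell\Bigr).
\]
Since $\lambda^2\ell\ge M$, we have
\begin{equation}\label{psi}
\psi(s)\ge\lambda s,\qquad\psi(s)\ge\sqrt{Ms},\qquad\int_0^\infty\frac{ds}{\psi(s)}=\frac\pi\lambda.
\end{equation}

\begin{lem}\label{Lheight}
Assume (A1) and (A2). Let $\lambda\ge M\ge1$ and $A\ge1$, and let $k$ be a profile from Proposition \ref{Pprof} with $\theta=1$ and $f=A(\psi+M^{-2})$.
\begin{enumerate}
\item[(a)] If $k(s)\le M/2$, then $\lambda s\le CM^{-6}$, with $C$ independent of $A$.
\item[(b)] $P(k'(0))\le\frac{M^2}2+\alpha\log\bigl(1+C(\alpha,A)\frac{\lambda}{M^2}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
By concavity, \eqref{psi}, \eqref{prof} and \eqref{A1},
\[
\frac{sk(s)}2+\frac{\lambda s^2}2\le\int_0^s(k+f)\,d\sigma\le\alpha\log\Bigl(1+\frac1{k'(s)}\Bigr).
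\]
Thus \eqref{tail} holds with $\gamma=1/(2\alpha)$, and moreover
\begin{equation}\label{far}
k'(s)\le\frac{2\alpha}{\lambda s^2},\qquad M-k(s)\le\frac{2\alpha}{\lambda s}.
\end{equation}

(a) By \eqref{far}, $M^2-k(M/\lambda)^2\le4\alpha$. If $0<s\le M/\lambda$, then \eqref{tail1} gives
\[
\tfrac34M^2\le4\alpha+4\alpha\log\frac M{\lambda s},\qquad\mbox{so}\qquad\lambda s\le Me^{1-3M^2/(16\alpha)}.
\]
If $s>M/\lambda$, then \eqref{far} gives $M<\lambda s\le4\alpha/M$, so both $M$ and $\lambda s$ are bounded in terms of $\alpha$. The claim follows in either case.

(b) Here constants may depend on $A$. Suppose first that $\lambda\le M^2$. Then $\ell=1/M$ and $\psi(s)=\lambda(M^{-1/2}s^{1/2}+M^{1/2}s^{3/2})$. By \eqref{tail2}, $\io k'\psi\,ds\le C\lambda/M^2$. Also $P(k'(1))\le\alpha k'(1)\le C/M$. Since $1/M\le\lambda/M^2$, identity \eqref{height} with $s=1$ gives
\[
P(k'(0))\le\frac{M^2}2+\frac{C\lambda}{M^2}.
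\]
This implies the claim, because $C\sigma\le\alpha\log(1+e^{C/\alpha}\sigma)$ for $0\le\sigma\le1$.

Suppose now that $\lambda>M^2$. Then $\ell=M/\lambda$ and $\psi(s)\le2M\sqrt{s/\ell}$ on $[0,\ell]$. The number $J:=\int_0^\ell\sqrt{s/\ell}\;k'\,ds$ satisfies $J\le M$, and $k(\ell)J\le8\alpha$ by \eqref{tail1}. As $M-k(\ell)\le2\alpha/M$, it follows that $MJ\le10\alpha$. Identity \eqref{height} with $s=\ell$, together with \eqref{A1} and \eqref{far}, gives
\[
P(k'(0))\le\alpha\log\Bigl(1+\frac{2\alpha\lambda}{M^2}\Bigr)+\frac{M^2}2+20A\alpha+A.
\]
Since $\lambda/M^2>1$, the last two terms can be absorbed into the logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Fix $t>0$ and put $\lambda:=M+1/t+\nu e^{-t}/\sqrt t$. For $\tau\in[t/2,t]$ we have $\nu e^{-3\tau}\le\lambda$ and $\nu e^{-2\tau}/\sqrt\tau\le\sqrt2\lambda$. Lemma \ref{Lwall} and \eqref{psi} therefore give
\begin{equation}\label{w1}
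\|z(\tau)\|_\infty\le C\lambda,\qquad\omega(\tau,2s)\le C\psi(s).
\end{equation}
For $\tau\in[3t/4,t]$ we apply Lemma \ref{Lrep} at time $\tau$ with $\delta=1/(4\lambda^2)\le t/4$. Using Lemma \ref{Lpot} we find
\[
\|\dx R\|_\infty\le CM\lambda,\qquad[I_N(P(u))]\le C\sqrt M,\qquad[I_D((1+u)z)]\le CM\sqrt\lambda.
\]
Because $Q$ is nondecreasing, this yields
\begin{equation}\label{w2}
g(\tau,x)-g(\tau,y)\le CM\Bigl(\lambda(y-x)+\sqrt{\lambda(y-x)}\Bigr)
\end{equation}
for $0\le x<y\le1$. By symmetry, the same holds in every interval $[j,j+1]$, $j\in\mathbb Z$.

Let $k$ be the profile of Lemma \ref{Lheight}, with $A$ still to be chosen. We check the hypotheses of Lemma \ref{Ltwo} on $[3t/4,t]$ with $F=8\pi\psi$. By \eqref{psi}, $\io ds/F\le1/(8\lambda)<t/4$. Let $0<y-x<2s\le2$ and $\int_x^yu(\tau)=2k(s)$. Then
\[
\tfrac12\bigl(z(\tau,x)-z(\tau,y)\bigr)=k(s)+\tfrac12\bigl(g(\tau,x)-g(\tau,y)\bigr).
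\]
If $[x,y]$ contains an integer, the last term is at most $C\psi(s)$, by \eqref{cross} and \eqref{w1}. Otherwise $2k(s)=\int_x^yu(\tau)\le M$, and the last term is at most $CM^{-2}$, by Lemma \ref{Lheight}(a) and \eqref{w2}. Neither constant depends on $A$, so \eqref{hyp} holds once $A=A(\alpha)$ is large enough. Hence $\|u(t)\|_\infty\le k'(0)$, and Lemma \ref{Lheight}(b) gives \eqref{sharp}.
\end{proof}

\section{Optimality}

We begin with stationary boundary spikes. For linear diffusion, their large-mass asymptotics were studied in \cite{KKW}.

\begin{proof}[Proof of Theorem \ref{ThC}(i)]
Let $M\ge2$. Let ${\cal K}\subset C[0,1]$ be the nonempty closed convex set of nonnegative nonincreasing functions $u$ of mass $M$ with $u(1/8)\le1$. For $u\in{\cal K}$ let $v=Gu$. Then $0\le v\le2M$ by \eqref{green}, and $v'\le0$ by the maximum principle. From $-v'=U-\int_0^xv$ we get
\begin{equation}\label{s1}
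U(x)-2Mx\le-v'(x)\le M.
\end{equation}
As $U$ is concave and $U(1/8)\ge M/2$, we have $U(x)\ge4Mx$ on $[0,1/8]$. Therefore
\begin{equation}\label{s2}
-v'(x)\ge\tfrac12U(x)\ge2Mx\qquad(0\le x\le1/8).
\end{equation}

Define ${\cal T}u:=k'$, where $k$ is the profile with $\theta=0$ and $f=-v'$. The function ${\cal T}u$ is nonincreasing and has mass $M$. By \eqref{prof} and \eqref{height},
\[
P({\cal T}u)\le P(M)+M^2,\qquad\beta({\cal T}u)\ge\beta(M)-M,\qquad|\beta({\cal T}u)'|\le M.
\]
So ${\cal T}({\cal K})$ is relatively compact in $C[0,1]$, and uniqueness of the profile shows that ${\cal T}$ is continuous. For $0<x\le1/8$, the bound ${\cal T}u(x/2)\le2M/x$ and \eqref{s2} give
\[
\beta({\cal T}u(x))\le\beta(2M/x)-\tfrac34Mx^2.
\]
Since $\beta(r)=o(r)$, it follows that for each fixed $x\in(0,1/8]$ and all large $M$
\begin{equation}\label{s3}
{\cal T}u(x)\le1\quad\mbox{for every }u\in{\cal K}.
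\end{equation}
In particular ${\cal T}({\cal K})\subset{\cal K}$ for large $M$, and Schauder's theorem provides a fixed point $u=u_M$. It satisfies $\beta(u)'=v'$, so $(u,v)$ is a classical stationary solution. By \eqref{s1}, $\|v'\|_\infty\le M$ and
\begin{equation}\label{s4}
P(u(0))\ge\io u\,(-v')\,dx\ge\frac{M^2}2-2M\io xu\,dx.
\end{equation}
The last integral is $o(M)$ by \eqref{s3}. The matching upper bound follows from \eqref{ult}, as $P(M)=o(M^2)$.

Finally, assume (A1). By \eqref{A1}, \eqref{s2} and concavity of $U$, for $0<s\le1$
\[
\alpha\log\Bigl(1+\frac1{u(s)}\Bigr)\ge v(0)-v(s)\ge\frac12\int_0^{s/8}U\,dx\ge\frac{sU(s)}{256}.
\]
Proposition \ref{Ptail}, applied to $U$ with $p=1$, gives $\io xu\,dx\le C(\alpha)M^{-2}$. We insert this in \eqref{s4}.
\end{proof}

For the other two parts we adapt the initial signal to $u_0$ by setting
\begin{equation}\label{prep}
v_0(x):=M+\int_0^x\bigl(My-U(0,y)\bigr)\,dy.
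\end{equation}
Then $v_0\ge0$, $\nu\le M$ and $g(0,x)=Mx$. Since $v_0'$ is continuous and vanishes at both endpoints, $g$ is continuous up to $t=0$. So \eqref{rep} holds with $t_0=0$ and $Q+R=Mx$. If $P(r)\le\alpha\sqrt r$, Lemmas \ref{Lpot} and \ref{Lwall} give
\begin{equation}\label{gup}
|g(t,x)|\le C(\alpha)\bigl(M+\sqrt M\bigr)\bigl(1+t^{1/4}(1+M)\bigr)\sqrt x\qquad(0\le x\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThC}(ii)]
All constants in this proof are absolute. Let $M^2t\le c\le1$. For data obeying \eqref{prep}, estimate \eqref{gup} gives $g(\tau,x)\le C_0M^{3/2}\sqrt x$ for $\tau\le t$. By \eqref{eqU}, $U$ is then a supersolution of
\begin{equation}\label{model}
\partial_\tau W=\dx P(\dx W)+\dx W\,\bigl(W-C_0M^{3/2}\sqrt x\bigr).
\end{equation}

We construct a subsolution. For $0\le y\le M$ put
\[
E(y):=e^{-M(M-y)/4},\qquad Y(y):=\mu\int_0^y\exp\Bigl(\frac{\xi^2-M^2}2-E(\xi)\Bigr)d\xi,
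\]
with $\mu$ determined by $Y(M)=\pi/2$. We have $0<E\le1$ and $-M(M-\xi)\le\frac12(\xi^2-M^2)\le-\frac12M(M-\xi)$. Hence $\mu\le C_1M$ for some $C_1$, and
\begin{equation}\label{Y}
Y'\le C_1M,\qquad Y'(0)\le C_1Me^{-M^2/2},\qquad Y\le2C_1E^2.
\end{equation}
Let $A:=2C_1+1$ and
\[
X(\tau,y):=AMt\,e^{\tau/t}\tan Y(y)\qquad(0\le\tau\le t,\ 0\le y<M).
\]
Let $W(\tau,\cdot):[0,\infty)\to[0,M)$ be the inverse of $X(\tau,\cdot)$. At $x=X(\tau,y)$, with $r:=\dx W=1/\partial_yX$, we compute
\[
\partial_\tau W=-\frac{rX}t,\qquad\dx P(\dx W)=-\frac{r^2}{1+r}\Bigl(y+2Y'\tan Y-\frac{ME}4\Bigr).
\]
Now $X/t\ge(2Y'+M)\tan Y$ and $MX\le eAc\tan Y$. Thus $W$ is a subsolution of \eqref{model} provided that
\begin{equation}\label{need}
C_0\sqrt{eAc\tan Y}\le\tan Y+\frac r{1+r}\,\frac E4.
\end{equation}
Where $\tan Y\ge1$, this holds for small $c$. Where $\tan Y\le1$, \eqref{Y} gives $\partial_yX\le2eAC_1c\le1$ for small $c$, so $r/(1+r)\ge1/2$. There we also have $\tan Y\le2Y\le4C_1E^2$, and \eqref{need} again holds for small $c$.

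Take $u_0:=\dx W(0,\cdot)+M-W(0,1)$, which is smooth, positive and of mass $M$, and define $v_0$ by \eqref{prep}. Then $U\ge W$ for $\tau=0$ and for $x\in\{0,1\}$. Let $\Gamma>\sup u$. At a negative minimum of $e^{-\Gamma\tau}(U-W)$ on $[0,t]\times[0,1]$ we would have $\dx U=\dx W$ and $\dx^2U\ge\dx^2W$, and therefore
\[
\Gamma(U-W)\ge\partial_\tau(U-W)\ge u\,(U-W),
\]
which is impossible. So $U\ge W$. Both functions vanish at $x=0$, whence by \eqref{Y}
\[
u(t,0)\ge\dx W(t,0)=\frac1{eAMt\,Y'(0)}\ge\frac{e^{M^2/2}}{eAC_1M^2t}.\qedhere
\]
\end{proof}

The last part uses a moment functional introduced by Cie\'slak and Lauren\c{c}ot, see \cite{CL1}. Estimate \eqref{gup} allows us to apply it at any mass.

\begin{proof}[Proof of Theorem \ref{ThC}(iii)]
Now $P$ is bounded, so $P(r)\le\alpha\sqrt r$ for some $\alpha$. Below, constants depend only on $a$ and $M$. Take data obeying \eqref{prep} and suppose that $\tm>1$. By \eqref{gup}, $|g|\le C\sqrt x$ for $t\le1$. Put $V:=M-U$, $m(t):=\io V^3\,dx$ and $\Pi(r):=\int_r^\infty a(s)\,ds$. From \eqref{eqU} and an integration by parts,
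\[
m'=-3M^2\Pi(u(t,0))+6\io Vu\,\Pi(u)\,dx-\frac{M^4}4+3\io V^2ug\,dx.
\]
As $\Pi(r)\to0$ for $r\to\infty$, we have $6r\Pi(r)\le M^2r/4+C$. Since $\io Vu\,dx=M^2/2$, the second term is at most $M^4/8+Cm^{1/3}$. Using $3V^2u=-\dx V^3$ and $0\le V\le M$, we bound the last term by $C\io V^3x^{-1/2}dx\le Cm^{1/2}$. Hence
\[
m'\le-\frac{M^4}8+C\bigl(m^{1/3}+m^{1/2}\bigr)\qquad\mbox{on }(0,1].
\]
If $u_0$ is concentrated sufficiently close to $0$, then $m(0)$ is so small that $m$ becomes negative before $t=1$. This is absurd, so $\tm\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For $\nu\le M$, Theorem \ref{ThB} gives
\[
{\cal B}(M,t)\le e^{M^2/2}\Bigl(1+\frac CM+\frac C{M^2t}+\frac C{M\sqrt t}\Bigr),
\]
which implies both upper bounds. By Theorem \ref{ThC}(i), there is $M_0$ such that ${\cal B}(M,t)\ge e^{M^2/2}(1-C/M)\ge\frac12e^{M^2/2}$ for $M\ge M_0$ and all $t>0$. For $1\le M\le M_0$ we use ${\cal B}(M,t)\ge M$. These facts give the lower bounds for $t\ge c/M^2$, and Theorem \ref{ThC}(ii) covers the remaining times.
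\end{proof}

\section{Parabolic-elliptic case}

We close with the system
\begin{equation}\label{pe}
\left\{\begin{array}{ll}
\dt u=\dx\left(a(u)\dx u-u\dx v\right)&\mbox{in }(0,\infty)\times(0,1),\\
0=\dx^2v-v+u&\mbox{in }(0,\infty)\times(0,1),
\end{array}\right.
\end{equation}
with Neumann conditions and a nonnegative datum $u_0\in W^{1,\infty}(0,1)$ of mass $M>0$. The analogue of Theorem \ref{loc} is standard, see \cite{CF2}, and boundedness under (A0)--(A2) was shown in \cite{BCFS}. Here the general estimate contains neither a logarithm nor an unspecified constant.

\begin{theo}
Assume (A0) and (A2). The solution of \eqref{pe} is global and bounded, and
\[
\max_{[0,1]}P(u(t))-\min_{[0,1]}P(u(t))\le\frac{M^2}2+\frac Mt\qquad\mbox{for all }t>0.
\]
If (A1) holds as well and $M\ge1$, then \eqref{sharp} is valid with $\nu=0$.
\end{theo}

\begin{proof}
The proof of Lemma \ref{Ltwo} uses only the first equation. Moreover $\dx g=v\ge0$ on the whole line, so \eqref{hyp} holds whenever $\theta=1$ and $f\ge F$.

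Let $0<t<\tm$. Take for $f=F$ any constant greater than $1/t$, with $t_2=t$ and $t_1$ small. Lemma \ref{Ltwo} and \eqref{height} bound the oscillation of $P(u(t))$ by $M^2/2+MF$. Letting $F\to1/t$ gives the first estimate, and (A2) then yields boundedness and global existence.

For the second estimate take $\lambda=M+1/t$, $F=8\pi\psi$ and the profile of Lemma \ref{Lheight} with $A=8\pi$. Then apply Lemma \ref{Ltwo} on $[3t/4,t]$ and Lemma \ref{Lheight}(b).
\end{proof}

\end{document}
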